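\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{oldthm}{Theorem}
\renewcommand{\theoldthm}{\Alph{oldthm}}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{Def}{Definition}
\theoremstyle{definition}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ct}{\mathcal{T}}
\newcommand{\cw}{\mathcal{W}(p,c)}
\newcommand{\la}{\lambda}
\newcommand{\av}[2]{\langle #1\rangle_{#2}}

\begin{document}

\title{Sharp reverse H\"older inequalities for dyadic weights on $\R^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract:} Let $\phi$ satisfy a reverse H\"older inequality with exponent $p>1$ and constant $c$ on the dyadic subcubes of $[0,1]^n$. For all $n$, $p$ and $c$ we find the best constant with which its non-increasing rearrangement satisfies the same inequality on the intervals $(0,t]$. We also find the exact range $[p,q_0)$ of exponents $q$ for which $\phi$ must belong to $L^q$, the best $L^q$ bound throughout this range, and the best weak-type bound at $q_0$. The same proof gives the sharp reverse H\"older inequality and the sharp self-improvement for dyadic Muckenhoupt weights.

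\section{Introduction}

By Gehring's lemma \cite{G}, a reverse H\"older inequality always implies another one with a larger exponent. We are interested in the exact amount of this gain. Write $\av{\phi}{Q}$ for the average of a non-negative function $\phi$ over a set $Q$, and consider, for $p>1$ and $c>1$, the condition
\begin{equation}\label{RH}
\av{\phi^p}{Q}\le c\,\av{\phi}{Q}^p .
\end{equation}
When $Q$ runs over all subintervals of an interval, the best exponent was found in \cite{DS} and \cite{K}. For the best constants see \cite{DW} and, for Muckenhoupt weights, \cite{V}. The following variant is due to Nikolidakis \cite{N}.

\begin{oldthm}
Let $\phi$ be non-increasing on $(0,1]$ and satisfy \eqref{RH} on every interval $(0,t]$. Then $\phi\in L^q$ for $p\le q<p_0$, where $p_0=p_0(p,c)>p$ solves
\[
\frac{p_0-p}{p_0}\Big(\frac{p_0}{p_0-1}\Big)^pc=1 .
\]
\end{oldthm}

In several dimensions, put $k=2^n$ and let $\phi^*$ denote the left continuous non-increasing rearrangement of $\phi$. Nikolidakis and Melas \cite{NM} obtained the next result.

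\begin{oldthm}
If \eqref{RH} holds on all dyadic subcubes of $[0,1]^n$, then $\phi^*$ satisfies \eqref{RH} on every interval $(0,t]$ with the constant $kc-k+1$. Hence $\phi\in L^q$ for $q<p_0(p,kc-k+1)$.
\end{oldthm}

Stolyarov, Vasyunin and Zatitskiy \cite{SVZ} later studied $\phi^*$ on arbitrary intervals.

\begin{oldthm}
The rearrangements of the weights in Theorem B satisfy a reverse H\"older inequality with exponent $p$ on all subintervals of $(0,1]$, with a constant depending only on $k,p,c$, if and only if $c<(k/(k-1))^{p-1}$.
\end{oldthm}

In that range they also computed the best constant. It is not the best one for the intervals $(0,t]$, and it may even exceed $kc-k+1$. Exact integrability results in the dyadic setting are known for $A_1$ weights (Melas \cite{M}) and for BMO (Slavin and Vasyunin \cite{SV}). A dyadic Gehring lemma on spaces of homogeneous type, without sharp constants, is given in \cite{AW}.

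In this paper both assertions of Theorem B are brought to their optimal form, for all values of the parameters. The answers are expressed through the unique numbers $a>1>b>0$ such that
\begin{equation}\label{ab}
a+(k-1)b=k,\qquad ca^p+(k-1)b^p=kc .
\end{equation}
We set
\begin{equation}\label{Cq}
C=c\,\frac{a^p-1}{p(a-1)}\left(\frac{(p-1)(a^p-1)}{p(a^p-a)}\right)^{p-1},
\qquad q_0=\frac{\log k}{\log a}.
\end{equation}
In the three theorems below, $\phi$ satisfies \eqref{RH} on all dyadic subcubes of $[0,1]^n$.

\begin{thm}\label{T1}
For every $t\in(0,1]$,
\begin{equation}\label{main}
\frac1t\int_0^t(\phi^*)^p\le C\Big(\frac1t\int_0^t\phi^*\Big)^p .
\end{equation}
Equality holds for some $\phi\not\equiv0$ and some $t$, so $C$ is best possible. Moreover, $C<kc-k+1$ for all $p>1$, $c>1$.
\end{thm}

Theorems \ref{T1} and A together still do not give the best exponent. This requires a separate argument.

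\begin{thm}\label{T2}
If $\max(1,p)<q<q_0$, then for every dyadic cube $Q$
\begin{equation}\label{Lq}
\av{\phi^q}{Q}\le C_q\av{\phi}{Q}^q,\qquad C_q=\frac{(k-1)b^q}{k-a^q}.
\end{equation}
There is one admissible weight which gives equality on the unit cube for all these $q$ and does not belong to $L^{q_0}$.
\end{thm}

To describe the endpoint, define for $e\in[b/a,b]$ the numbers $\tau=\tau(e)\in(0,1)$ and $\Lambda=\Lambda(e)>1$ by
\begin{equation}\label{tau}
\tau\Lambda+(1-\tau)e=1,\qquad \tau\Lambda^p+(1-\tau)e^p=c .
\end{equation}

\begin{thm}\label{T3}
Let $\int\phi=1$. Every $t\in(0,1]$ can be written as $t=k^{-j}\tau(e)$ with $e\in[b/a,b]$ and $j\in\mathbb Z$, and then
\begin{equation}\label{point}
\phi^*(t)\le\frac1t\int_0^t\phi^*\le a^j\Lambda(e)\le C_*t^{-1/q_0},
\qquad C_*=\max_{[b/a,b]}\tau^{1/q_0}\Lambda .
\end{equation}
In particular $\phi\in L^{q_0,\infty}$. For every $t\le\tau(b/a)$ some $\phi$ gives equality in the first two inequalities, and $C_*$ is best possible.
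\end{thm}

For example, let $n=1$ and $p=c=2$. Theorem B gives the constant $3$ and the range $q<2.224\ldots$, while Theorem C gives no bound. Here $a=4/3$, so $C=49/24$ and $q_0=2.409\ldots$. For $n=1$, $p=2$, $c=3/2$ the constants of Theorems B, C and \ref{T1} are $2$, $2.07\ldots$ and $1.52\ldots$. As $n\to\infty$, the gain $q_0-p$ has order $1/n$, whereas that of Theorem B has order $2^{-n}$ (Remark \ref{R1}).

We prove the theorems on a probability space equipped with a tree. The upper bounds hold whenever no child is smaller than $1/k$ of its parent, and they are sharp on every $k$-homogeneous tree. We also allow $p<0$, in which case \eqref{RH} is a Muckenhoupt condition. All three theorems remain true then, except that we prove the sharpness in Theorem \ref{T3} only for $p>1$ and $-1\le p<0$. For $p\le-1$, Theorem \ref{T1} is already contained in \cite{SVZ}. The consequences for Muckenhoupt weights are collected in Corollary \ref{cor}.

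Several ideas come from earlier work. The system \eqref{ab} describes one of the extremal segments of \cite{SVZ}, and our extremal weight is the multiplicative analogue of the extremal BMO function of \cite{SV}. From \cite{SV} we also take the reduction of the induction on a tree to a three-point inequality, and of the latter to chords of the boundary. The main new step is Lemma \ref{decay}, which shows that a single weight dominates the whole class. Our way of deducing a tail bound from such a comparison is familiar in probability, see \cite{B}.

\section{Preliminaries}

Let $(X,\mu)$ be a probability space. From now on $k\ge2$, $c>1$ and $p\in\R\setminus[0,1]$ are fixed. Thus $x^p$ is strictly convex and $px^{p-1}$ is strictly increasing on $(0,\infty)$.

\begin{Def}
A $k$-regular tree is a family $\ct=\bigcup_{m\ge0}\ct_m$, where the $\ct_m$ are finite measurable partitions of $X$, such that:
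\begin{enumerate}
\item[(i)] $\ct_0=\{X\}$ and $\ct_{m+1}$ refines $\ct_m$;
\item[(ii)] $\mu(J)\ge\mu(I)/k$ whenever $J$ is a child of $I$, that is, $J\in\ct_{m+1}$ and $J\subseteq I\in\ct_m$;
\item[(iii)] $\sum_{I\in\ct_m}\av{f}{I}\chi_I\to f$ almost everywhere, for every $f\in L^1(\mu)$.
\end{enumerate}
It is $k$-homogeneous if every element has exactly $k$ children.
\end{Def}

These are the $\alpha$-trees of \cite{SV} with $\alpha=1/k$. The dyadic subcubes of $[0,1]^n$ form a $2^n$-homogeneous tree. We fix a $k$-regular tree $\ct$ and denote by $\cw$ the class of all $\phi\ge0$ with $\phi,\phi^p\in L^1(\mu)$ which satisfy \eqref{RH} on every element of $\ct$.

We work in the half-plane $x\ge0$ if $p>1$, and $x>0$ if $p<0$. In it we consider the sets
\[
K=\{y\ge x^p\},\quad H=\{y\ge cx^p\},\quad U=\{y>cx^p\},\quad \Omega=K\setminus U .
\]
The sets $K$ and $H$ are closed in $\R^2$, convex, and have the same recession cone. Since $y-cx^p$ is concave, a convex combination of points of $H$ lies in $U$ if it gives positive weight to a point of $U$. The condition $\phi\in\cw$ says that
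\[
Z_I(\phi):=(\av{\phi}{I},\av{\phi^p}{I})\in\Omega\qquad(I\in\ct).
\]
Put $E_x=(x,x^p)$ and $P_x=(x,cx^p)$. For $\la>0$ the affine functions
\[
A_\la(x,y)=y-\la^p-p\la^{p-1}(x-\la),\qquad
\ell_\la(x,y)=y-c\la^p-cp\la^{p-1}(x-\la)
\]
are non-negative on $K$ and on $H$, respectively. We write
\[
D(x,\la)=A_\la(E_x),\qquad D_+(x,\la)=D(x,\la)\chi_{\{x>\la\}} .
\]
Both are convex in $x$ and homogeneous of degree $p$ in $(x,\la)$, and $\ell_\la(P_x)=cD(x,\la)$.

\begin{lem}\label{geo}
The system \eqref{ab} has exactly one solution with $a>1>b>0$. With $u=1/b$ and $v=a/b$ we have
\begin{equation}\label{split}
kP_{ue}=P_{ve}+(k-1)E_e\qquad(e>0).
\end{equation}
Furthermore, the following hold for $1/k\le\beta<1$.
\begin{enumerate}
\item[(i)] If $z>ve>0$, then $(1-\beta)E_e+\beta P_z\in U$.
\item[(ii)] If $0<r<z$ and $P_r=(1-\beta)S+\beta P_z$ with $S\in K$, then $z\le ar$.
\end{enumerate}
\end{lem}

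\begin{proof}
Consider
\[
h(z)=\frac{cz^p+k-1}{k}-c\Big(\frac{z+k-1}{k}\Big)^p,\qquad z\ge1 .
\]
We have $h(1)<0$ and $h'>0$ on $(1,\infty)$. The limit of $h$ at infinity is $+\infty$ for $p>1$ and $(k-1)/k$ for $p<0$. So $h$ has a unique zero $v>1$. The system \eqref{ab} says precisely that $h(a/b)=0$ and $1/b=(a/b+k-1)/k$. This gives existence and uniqueness, and \eqref{split} is a rescaling of \eqref{ab}.

For $\beta=1/k$, (i) is the inequality $h(z/e)>0$. For larger $\beta$ the point lies strictly between this point of $U$ and $P_z$, so it is again in $U$.

In (ii), the point $(kP_r-P_z)/(k-1)$ lies on $[S,P_r]\subseteq K$. Hence the convex function $f(x)=A_{br}(P_x)$ satisfies $f(z)\le kf(r)$. By \eqref{split} with $e=br$ we have $f(ar)=kf(r)>f(r)$. Thus $f$ is strictly increasing on $[ar,\infty)$, and $z\le ar$.
\end{proof}

By \eqref{ab}, $a<k$ and $a^p<k$, so $q_0>\max(1,p)$. Let $y=L_e(x)$ be the line through the three points in \eqref{split}. By strict convexity,
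\begin{equation}\label{line}
\begin{gathered}
cx^p\le L_e(x)\iff ue\le x\le ve,\\
x^p\ge L_e(x)\ \text{ for } x\le e,\qquad x^p<L_e(x)\ \text{ for } e<x\le ve .
\end{gathered}
\end{equation}
In particular $L_b(x)=c+c\frac{a^p-1}{a-1}(x-1)$, and $L_b(x)/x^p$ attains its maximum in $(1,a)$. Its only critical point is $x=\frac{p(a^p-a)}{(p-1)(a^p-1)}$, where its value is $C$. After scaling,
\begin{equation}\label{Cmax}
C=\max_{1\le x\le a}\frac{L_b(x)}{x^p}=\max_{x>0}\frac{L_e(x)}{x^p}>c\qquad(e>0).
\end{equation}

The next fact is known, see \cite{RVV}. We include its short proof.

\begin{lem}\label{trunc}
If $\phi\in\cw$ and $\la\ge0$, then $\max(\phi,\la)\in\cw$.
\end{lem}

\begin{proof}
Fix $I\in\ct$. We may assume $\av{\phi}{I}>0$. Let $\psi=\max(\phi,\la)$ and $(x(\la),y(\la))=Z_I(\psi)$. These functions of $\la$ are continuous on $[0,\infty)$ and locally Lipschitz on $(0,\infty)$. Almost everywhere $x'=m$ and $y'=p\la^{p-1}m$, where $m=\mu(I\cap\{\phi<\la\})/\mu(I)$. Therefore
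\[
(y/x^p)'=m\,x^{-p-1}\av{\psi\,(p\la^{p-1}-p\psi^{p-1})}{I}\le0 .\qedhere
\]
\end{proof}

We now introduce the extremal weight. Define $g$ on $(0,1]$ by
\[
g(t)=ba^j\quad\text{for } k^{-j-1}<t\le k^{-j},\quad j=0,1,\ldots
\]
Summing a geometric series, we find
\begin{equation}\label{mom}
\int_0^1g^q=\frac{(k-1)b^q}{k-a^q}\quad(q<q_0),\qquad \int_0^1g^{q_0}=\infty .
\end{equation}
In particular $\int g=1$ and $\int g^p=c$, by \eqref{ab}. If $\ct$ is homogeneous, choose a chain $X=I_0\supset I_1\supset\cdots$ with $I_j\in\ct_j$ and put $\phi_0=ba^j$ on $I_j\setminus I_{j+1}$. Then $Z_{I_j}(\phi_0)=P_{a^j}$, and $\phi_0$ is constant on every other element of $\ct$. Hence $\phi_0\in\cw$ and $\phi_0^*=g$.

The last lemma of this section is needed only for the sharpness of Theorem \ref{T3}.

\begin{lem}\label{set}
Let $\ct$ be homogeneous, and let $0<\theta_1\le\theta_2<1$ satisfy $\theta_2\le k\theta_1$ and $1-\theta_1\le k(1-\theta_2)$. Put $\Theta=[0,\theta_1]\cup[\theta_2,1]$. For any $I\in\ct$ and $\tau\in\Theta$ there is $F\subseteq I$ such that $\av{\chi_F}{I}=\tau$ and $\av{\chi_F}{J}\in\Theta$ for all $J\in\ct$, $J\subseteq I$.
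\end{lem}

\begin{proof}
We give $I$ the label $\tau$ and label its descendants by numbers in $\Theta$, so that each label is the mean of the labels of the children. The labels $0$ and $1$ are passed on unchanged. If a label is interior to $[0,\theta_1]$ or to $[\theta_2,1]$, the children get labels in that interval, and all but at most one get endpoints. If the label is $\theta_1$, one child gets $\min(1,k\theta_1)\ge\theta_2$ and the others get a common label in $[0,\theta_1)$. If it is $\theta_2\neq\theta_1$, one child gets $\max(0,1-k(1-\theta_2))\le\theta_1$ and the others get a common label in $(\theta_2,1]$.

The labels form a bounded martingale, which converges almost everywhere. Almost every path takes values in $\{0,\theta_1,\theta_2,1\}$ infinitely often, and each visit to $\theta_1$ or $\theta_2$ is followed by a jump of size bounded below. So the limit is the characteristic function of a set $F$, and the labels are its averages.
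\end{proof}

\section{Rearrangements of weights on $(X,\mu,\ct)$}

\begin{proof}[Proof of Theorem \ref{T1}]
Let $\phi\in\cw$. The case $t=1$ is clear, so fix $t<1$ and set
\[
M_t=(\xi,\eta)=\Big(\frac1t\int_0^t\phi^*,\ \frac1t\int_0^t(\phi^*)^p\Big).
\]
If $\phi^*(t)=0$, then $p>1$, and \eqref{RH} on $X$ gives $\eta\le ct^{p-1}\xi^p\le C\xi^p$. Otherwise we normalize so that $\phi^*(t)=1$. By Lemma \ref{trunc}, $\psi=\max(\phi,1)$ belongs to $\cw$, and
\begin{equation}\label{Mt}
(x,y):=Z_X(\psi)=tM_t+(1-t)E_1 .
\end{equation}

Suppose first that $x\le v$. Consider the maximal $I\in\ct$ with $\av{\psi}{I}>u$. Each of them satisfies $\av{\psi}{I}\le v$. For $I=X$ this is our assumption. Otherwise the parent of $I$ has average at most $u$, and since $\psi-1\ge0$,
\[
\av{\psi}{I}-1\le k(u-1)=v-1 .
\]
By \eqref{line}, on each of these sets
\[
\av{\psi^p}{I}\le c\av{\psi}{I}^p\le L_1(\av{\psi}{I})=\av{L_1(\psi)}{I}.
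\]
Outside their union we have $1\le\psi\le u$ almost everywhere, so $\psi^p\le L_1(\psi)$ there. Adding up gives $y\le L_1(x)$. As $E_1$ lies on this line, \eqref{Mt} and \eqref{Cmax} yield $\eta\le L_1(\xi)\le C\xi^p$.

Suppose next that $x>v$, and let $N$ be the affine function whose graph passes through $E_1$ and $P_x$. Since $y\le cx^p=N(x)$, \eqref{Mt} gives $\eta\le N(\xi)$. By \eqref{line}, $N(x)>L_1(x)$, and hence $N(v)>L_1(v)=cv^p$. The convex function $cz^p-N(z)$ is thus negative at $v$ and zero at $x$, so it is non-negative at $\xi\ge x$. Therefore $\eta\le c\xi^p$. This proves \eqref{main}.

For $\phi=\phi_0$ we have $M_1=P_1$ and $M_{1/k}=P_a$. Since $g$ is constant on $(1/k,1]$, the point $M_t$ runs through the segment $[P_a,P_1]$ for $1/k\le t\le1$. By \eqref{Cmax}, equality holds in \eqref{main} for one of these $t$.

Finally let $p>1$. The concave function $L_b(x)-x^p$ vanishes at $b$ and equals $c-1$ at $1$. So on $[1,a]$ it is at most $(c-1)\frac{a-b}{1-b}=k(c-1)$. The first maximum in \eqref{Cmax} is attained at some $x>1$, whence $C\le1+k(c-1)x^{-p}<kc-k+1$.
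\end{proof}

\section{Integrability of weights on $(X,\mu,\ct)$}

For $\la>0$ put
\[
G_\phi(\la)=\int_XD_+(\phi,\la)\,d\mu,\qquad G_g(\la)=\int_0^1D_+(g,\la)\,dt .
\]
Since $g(t/k)=ag(t)$, we have
\begin{equation}\label{self}
G_g(a\la)=\frac{a^p}{k}G_g(\la)+\frac{k-1}{k}D_+(b,a\la),
\end{equation}
and the last term vanishes for $\la\ge b/a=1/v$. We shall show that $G_\phi$ decays at least at this rate, by means of an auxiliary function $V$ on $K$.

Let $\kappa=1-a^p/k>0$ and
\[
A=\frac{a^p}{k}A_1,\qquad \ell=\kappa\,\ell_v .
\]
From \eqref{ab} we get $\kappa c=(k-1)b^p/k$. Hence $\kappa cv^{p}=(k-1)a^p/k$ and $\kappa cv^{p-1}=a^{p-1}-a^p/k$, and comparing coefficients gives
\begin{equation}\label{id}
A+\ell=A_a .
\end{equation}
For $Z\in K$ define
\[
\Delta(Z)=\inf\{\gamma A(E):\ Z=\gamma E+(1-\gamma)W,\ 0\le\gamma\le1,\ E\in K,\ W\in H\}.
\]
Since $K$ and $H$ are convex and $A$ is affine, $\Delta$ is convex. Also $0\le\Delta\le A$, and $\Delta=0$ on $H$. For each decomposition of $Z$ as above, \eqref{id} gives
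\[
\gamma A(E)+\ell(Z)=\gamma A_a(E)+(1-\gamma)\ell(W)\ge0,
\]
with equality if $E=E_a$ and $W=P_v$. Thus
\begin{equation}\label{glue}
\Delta\ge-\ell\ \text{ on } K,\qquad \Delta=-\ell\ \text{ on } [E_a,P_v].
\end{equation}
The line $y=L_a(x)$ passes through $E_a$, $P_v$ and $P_{av}$. Consider the closed convex set
\[
K_0=\{(x,y)\in K:\ x\le v,\ y\ge L_a(x)\}.
\]
By \eqref{line}, its boundary relative to $K$ lies in the union of $[E_a,P_v]$ and the ray $\rho=\{(v,y):y>cv^p\}$. We define
\[
V=\Delta\ \text{ on } K_0,\qquad V=-\ell\ \text{ on } K\setminus K_0 .
\]

\begin{lem}\label{conv}
Let $Z=\sum_{i=1}^N\beta_iZ_i$, where $Z,Z_1,\ldots,Z_N\in\Omega$, $\beta_i\ge1/k$ and $\sum\beta_i=1$. Then $V(Z)\le\sum\beta_iV(Z_i)$.
\end{lem}

\begin{proof}
{\it Step 1: reduction to two points.} We argue as in \cite{SV}. For $N\ge2$ put $R_j=(Z-\beta_jZ_j)/(1-\beta_j)\in K$. Then $Z=\sum_j\frac{1-\beta_j}{N-1}R_j$. As $U$ is convex, some $R_j$ lies in $\Omega$. This $R_j$ is a combination of $N-1$ of the points with weights at least $1/k$. By induction it suffices to prove
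\begin{equation}\label{three}
V(Z)\le(1-\beta)V(S)+\beta V(R)
\end{equation}
when $Z=(1-\beta)S+\beta R$, all three points lie in $\Omega$, $S\ne R$, and $\beta,1-\beta\ge1/k$.

If $Z\notin K_0$, then \eqref{three} follows from $V\ge-\ell$. Let $Z\in K_0$, and suppose that $[S,R]$ misses $\rho$. The function $V+\ell$ is convex and non-negative on the subsegment $[S,R]\cap K_0$ and vanishes on the rest of $[S,R]$. By \eqref{glue} it also vanishes at any endpoint of the subsegment other than $S$ and $R$. So it is convex on $[S,R]$, and \eqref{three} holds.

{\it Step 2: segments that meet $\rho$.} Such a segment is not vertical. Denote the abscissas of $S,Z,R$ by $s,x,x'$, naming the endpoints so that $s<x'$. The segment meets $H$ in a chord $[P_r,P_z]$, and since $Z\in K_0\cap\Omega$,
\[
s<x\le r<v<z\le x' .
\]
We have $P_r=(1-\beta')S+\beta'P_z$ with $\beta'=\frac{r-s}{z-s}\ge\frac{x-s}{x'-s}=\beta\ge1/k$. By Lemma \ref{geo}(ii), $z<av$. According to \eqref{line}, $P_r$ lies above the line $L_a$ and $P_z$ lies on or below it. Hence $S$ lies above it. So $S\in K_0$ and $V(S)=\Delta(S)$.

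In Step 3 we prove that
\begin{equation}\label{core}
\beta'\ell(P_z)\le(1-\beta')\Delta(S),\quad\text{that is,}\quad
\frac{\ell(P_z)}{z-r}\le\frac{\Delta(S)}{r-s}.
\end{equation}
Assume this for the moment. Convexity of $\Delta$ and $\Delta(P_r)=0$ give $V(Z)\le\frac{r-x}{r-s}\Delta(S)$. Therefore
\[
(1-\beta)V(S)+\beta V(R)-V(Z)\ge\beta(x'-r)\Big(\frac{\Delta(S)}{r-s}-\frac{\ell(R)}{x'-r}\Big).
\]
Since $\ell$ is affine and $\ell(P_r)\ge0$, we have $\frac{\ell(R)}{x'-r}\le\frac{\ell(P_z)}{z-r}$. So \eqref{core} implies \eqref{three}.

{\it Step 3: proof of \eqref{core}.} Take a decomposition $S=\gamma E+(1-\gamma)W$ as in the definition of $\Delta$. Since $S\notin H$, we have $\gamma>0$. The ray from $W$ through $S$ leaves $K$, for otherwise its direction would belong to the common recession cone of $K$ and $H$, and $S$ would lie in $H$. Move $E$ along this ray to the last point in $K$. This does not increase $\gamma$, nor $\gamma A(E)=A(S)-(1-\gamma)A(W)$. The new point lies in $\partial K\setminus H$. So we may assume that $E=E_e$ with $e>0$.

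With $\gamma'=(1-\beta')\gamma>0$ we now have
\begin{equation}\label{dec}
P_r=\gamma'E_e+\beta'P_z+(1-\beta'-\gamma')W .
\end{equation}
If $z>ve$, then $(\gamma'E_e+\beta'P_z)/(\gamma'+\beta')\in U$ by Lemma \ref{geo}(i). This would force $P_r\in U$, which is false. Hence $z\le ve$.

Apply $\ell_r$ to \eqref{dec} and to \eqref{split}. Since $\ell_r\ge0$ on $H$, we obtain
\[
\beta'cD(z,r)\le-\gamma'\ell_r(E_e),\qquad -(k-1)\ell_r(E_e)\le cD(ve,r),
\]
and so
\begin{equation}\label{Dr}
(k-1)\beta'D(z,r)\le\gamma'D(ve,r).
\end{equation}
The ratio $D(w,v)/D(w,r)$ increases for $w>v$. Indeed, $f(w)=D(w,r)-D(w,v)$ is an increasing affine function with $f(v)>0$. So $f(w)/(w-v)$ is positive and decreasing, while $D(w,v)/(w-v)$ increases by convexity. As $v<z\le ve$, it follows from \eqref{Dr} that
\[
(k-1)\beta'D(z,v)\le\gamma'D(ve,v)=\gamma'v^pD(e,1).
\]
Multiply by $\kappa c/(k-1)$ and use $\kappa cv^p=(k-1)a^p/k$. The result is $\beta'\ell(P_z)\le(1-\beta')\gamma A(E_e)$. Taking the infimum over all decompositions gives \eqref{core}.
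\end{proof}

\begin{lem}\label{decay}
If $\phi\in\cw$, $\la>0$ and $\av{\phi}{X}\le v\la$, then
\[
G_\phi(a\la)\le\frac{a^p}{k}\,G_\phi(\la).
\]
Consequently, if $\av{\phi}{X}=1$, then
\begin{equation}\label{comp}
G_\phi(\la)\le G_g(\la)\qquad\text{for all }\la>0 .
\end{equation}
\end{lem}

\begin{proof}
For the first assertion we may take $\la=1$. Let $\psi=\max(\phi,1)\in\cw$ and $Z=(x,y)=Z_X(\psi)$, so that $A(Z)=\frac{a^p}{k}G_\phi(1)$. The function $B=A-V$ is non-negative on $K$ and equals $A_a$ outside $K_0$. Repeated use of Lemma \ref{conv} gives
\[
B(Z)\ge\sum_{I\in\ct_m}\mu(I)B(Z_I(\psi))\qquad(m\ge0).
\]
For almost every $\omega\in X$, the points $Z_I(\psi)$ with $\omega\in I\in\ct_m$ tend to $E_{\psi(\omega)}$. If $\psi(\omega)>a$, this limit lies outside the closed set $K_0$ by \eqref{line}, and so $B(Z_I(\psi))\to D(\psi(\omega),a)$. By Fatou's lemma,
\[
G_\phi(a)=G_\psi(a)\le B(Z)=\frac{a^p}{k}G_\phi(1)-V(Z).
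\]

It remains to check that $V(Z)\ge0$. This is clear if $Z\in K_0$. Otherwise we need $\ell(Z)\le0$. If $x\le v$, then $Z$ lies vertically below a point of $[E_a,P_v]$. There $\ell=-\Delta\le0$, and $\ell$ increases with $y$, so $\ell(Z)\le0$. If $x>v$, choose $\la'\in[0,1)$ so that $\psi'=\max(\phi,\la')$ has mean $v$. By Lemma \ref{trunc},
\[
\ell(Z_X(\psi'))=\kappa\big(\av{(\psi')^p}{X}-cv^p\big)\le0 .
\]
The convex function $w\mapsto\ell(E_w)$ has derivative $p-pa^{p-1}<0$ at $w=1$, by \eqref{id}, so it decreases for $w\le1$. Now $\psi'\le\psi$, and these functions differ only where both are at most $1$. Hence $\ell(Z)\le\ell(Z_X(\psi'))\le0$.

Finally let $\av{\phi}{X}=1$. For $\la\le b$ we have $g\ge\la$, and so
\begin{equation}\label{start}
G_\phi(\la)\le A_\la(Z_X(\phi))\le A_\la(P_1)=G_g(\la).
\end{equation}
By the first assertion and \eqref{self}, the inequality \eqref{comp} passes from $\la$ to $a\la$ whenever $\la\ge b/a$. So it holds for all $\la>0$.
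\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
The descendants of an element of $\ct$ form a $k$-regular tree on it. So it suffices to treat $Q=X$ and $\av{\phi}{X}=1$. For $q>\max(1,p)$, homogeneity gives
\[
\int_0^\infty D_+(x,\la)\la^{q-p-1}\,d\la=x^q\int_0^1\big(1-ps^{p-1}+(p-1)s^p\big)s^{q-p-1}\,ds,
\]
and the last integral is finite and positive. Integrating \eqref{comp} against $\la^{q-p-1}d\la$ we obtain $\int_X\phi^q\,d\mu\le\int_0^1g^q$. Now \eqref{mom} gives \eqref{Lq}, and it shows that $\phi_0$ has the stated extremal properties.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
For $e\in[b/a,b]$ let $y=N(x)$ be the line through $E_e$ and $P_1$. It meets the curve $y=x^p$ at a second point $E_\Lambda$ with $\Lambda>1$. (For $p<0$ note that $e^p\ge b^p>c$ by \eqref{ab}, so the slope is negative.) The equations \eqref{tau} say that $P_1=\tau E_\Lambda+(1-\tau)E_e$. Thus $\tau$ and $\Lambda$ are well defined and continuous in $e$.

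For $e=b$ and $e=b/a$ the line is $L_e$. Hence $\Lambda(b/a)=\Lambda(b)/a$ and
\[
\tau(b/a)=\frac{a-b}{\Lambda(b)-b}=k\tau(b).
\]
So every $t\in(0,1]$ has the form $k^{-j}\tau(e)$, and we can take $j\ge0$ if $t\le\tau(b/a)$.

By \eqref{self}, $G_g(a^je)\le(a^p/k)^jG_g(e)$ for all $j\in\mathbb Z$, with equality for $j\ge0$. By \eqref{start}, $G_g(e)=A_e(P_1)=\tau D(\Lambda,e)$. Jensen's inequality and \eqref{comp} now give
\[
t\,D_+\Big(\frac1t\int_0^t\phi^*,\,a^je\Big)\le G_\phi(a^je)
\le\Big(\frac{a^p}{k}\Big)^j\tau D(\Lambda,e)=t\,D(a^j\Lambda,a^je).
\]
Hence $\frac1t\int_0^t\phi^*\le a^j\Lambda$. As $a^j=(\tau/t)^{1/q_0}$, this proves \eqref{point}.

For the sharpness, let $\ct$ be homogeneous, let $p>1$ or $-1\le p<0$, and fix $e\in[b/a,b]$ and $j\ge0$. The function $f(x)=N(x)/x^p$ equals $1$ at $e$ and $\Lambda$, and $f(1)=c$. Its derivative has the sign of an affine function, so on $[e,\Lambda]$ it first increases and then decreases. Let $w_1\le w_2$ be the solutions of $f=c$, and put $\theta_i=(w_i-e)/(\Lambda-e)$. For $\theta\in[0,1]$, the point $\theta E_\Lambda+(1-\theta)E_e$ lies in $\Omega$ exactly when $\theta\in\Theta=[0,\theta_1]\cup[\theta_2,1]$. In particular $\tau\in\Theta$.

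We check the hypotheses of Lemma \ref{set}. Since $ue\le1\le ve$, \eqref{line} gives $N(1)\le L_e(1)$. So $N\le L_e$ on $[e,\infty)$, and $w_1,w_2\in[ue,ve]$. Thus $\theta_2/\theta_1\le(v-1)/(u-1)=k$.

Next, for $1\le\sigma<\max f$ let $x_1<x_2$ be the solutions of $f=\sigma$, and put $\delta=\log(x_2/x_1)$. The slope of $N$ is $\sigma(x_2^p-x_1^p)/(x_2-x_1)$, from which
\[
f'(x_1)+f'(x_2)=\frac{2\sigma\,(\sinh p\delta-p\sinh\delta)}{x_2-x_1}\ge0
\]
for our values of $p$. Since $f'(x_2)<0<f'(x_1)$, we get $\frac{d}{d\sigma}(x_1+x_2)=\frac1{f'(x_1)}+\frac1{f'(x_2)}\le0$. So $w_1+w_2\le e+\Lambda$, that is, $\theta_1\le1-\theta_2$. Consequently
\[
1-\theta_1\le1-\theta_2+(k-1)\theta_1\le k(1-\theta_2).
\]

Take the set $F$ given by Lemma \ref{set} for $I_j$ and $\tau$, and define
\[
\phi=a^j\Lambda\ \text{ on } F,\qquad \phi=a^je\ \text{ on } I_j\setminus F,\qquad \phi=\phi_0\ \text{ on } X\setminus I_j .
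\]
Then $Z_J(\phi)\in\Omega$ for $J\subseteq I_j$, and $Z_{I_i}(\phi)=P_{a^i}$ for $i\le j$. On all other elements of $\ct$ the function $\phi$ is constant. So $\phi\in\cw$ and $\av{\phi}{X}=1$. Its largest value $a^j\Lambda$ is taken on a set of measure $t=k^{-j}\tau$. This gives equality in the first two inequalities of \eqref{point}. If $e$ maximizes $\tau^{1/q_0}\Lambda$, the third one is an equality too.
\end{proof}

In the following statement we write $q_0(p,c)$ and $C_q(p,c)$ for the constants of Theorem \ref{T2}, and $[w]_{A_r}=\sup_{I\in\ct}\av{w}{I}\av{w^{-1/(r-1)}}{I}^{r-1}$.

\begin{cor}\label{cor}
Let $r>1$, $M>1$ and $[w]_{A_r}\le M$.
\begin{enumerate}
\item[(i)] Put $p=-1/(r-1)$ and $c=M^{1/(r-1)}$. Then $\av{w^q}{I}\le C_q(p,c)\av{w}{I}^q$ for all $I\in\ct$ and $1<q<q_0(p,c)$.
\item[(ii)] If $1<q<q_0(1-r,M)$ and $s=1+(r-1)/q$, then $[w]_{A_s}\le M\,C_q(1-r,M)^{s-1}$.
\end{enumerate}
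On a homogeneous tree both ranges and both constants are best possible.
\end{cor}

\begin{proof}
The hypothesis is equivalent to $w\in\cw$ with $p,c$ as in (i). It is also equivalent to $w^{-1/(r-1)}\in\mathcal W(1-r,M)$. Apply Theorem \ref{T2} to these two functions. The extremal weights are $w=\phi_0$ in (i) and $w=\phi_0^{1-r}$ in (ii), with $\phi_0$ built from the respective parameters.
\end{proof}

\begin{rem}\label{R1}
Fix $p>1$ and $c>1$, and let $k=2^n\to\infty$. Since $a<k^{1/p}$, \eqref{ab} gives $b\to1$ and $a^p/k\to1-1/c$. Therefore
\[
q_0-p\sim\frac{p}{n\log2}\,\log\frac{c}{c-1},
\]
and $C$ has order $2^{n(1-1/p)}$. In Theorem B the corresponding orders are $2^{-n}$ and $2^n$. Our upper bounds apply in particular to weights that satisfy \eqref{RH} on all subcubes of a cube. We do not claim that they are sharp for this smaller class.
\end{rem}

\end{document}
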